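# A short proof that Pontryagin numbers of nonnegatively curved spin manifolds are unbounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann and Weisskopf showed that in every dimension $4k\ge 12$ there are infinitely many cobordism types of closed, simply connected spin manifolds of nonnegative sectional curvature. We deduce this from a two-term formula for one Pontryagin class. We also give a short proof of the stronger theorem of Hsiao and Kotschick, that every linear combination of Pontryagin numbers not determined by the elliptic genus is unbounded on such manifolds. The main point is that, for a suitable family of $\mathbb{CP}^3$-bundles, the spin condition can be discarded.

## 1. Results and earlier work

Let $\Omega=\Omega^{SO}_*\otimes\mathbb Q$. Linear maps $\Omega_{4k}\to\mathbb Q$ are the same as rational linear combinations of Pontryagin numbers. By Thom [T], $\Omega$ is the polynomial algebra on the classes $[\mathbb{CP}^{2n}]$, $n\ge1$. The *universal elliptic genus* is the ring homomorphism $\varphi\colon\Omega\to\mathbb Q[\delta,\varepsilon]$ defined by
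$$\sum_{n\ge0}\varphi(\mathbb{CP}^{2n})\,u^{2n}=(1-2\delta u^2+\varepsilon u^4)^{-1/2}.$$

**Theorem A.** *For all integers $k\ge3$ and $c\ge1$ there is a closed, simply connected spin $4k$-manifold $M$ of nonnegative sectional curvature with*
$$p_k[M]=48\binom{2k-3}{k}c^3 .$$
*In particular, such manifolds represent infinitely many cobordism classes, even rationally, in every dimension $4k\ge12$.*

**Theorem B.** *Let $f\colon\Omega_{4k}\to\mathbb Q$ be a linear map that does not vanish on $\Omega_{4k}\cap\ker\varphi$. Then $f$ is unbounded on closed, simply connected spin $4k$-manifolds of nonnegative sectional curvature.*

The hypothesis of Theorem B says exactly that $f$ is not in the span of the coefficients of the $q$-expansion of the elliptic genus (see §5).

### Earlier work

Without the spin condition, Dessai and Tuschmann [DT] found infinitely many cobordism types in each dimension $4k\ge8$. Kotschick [K] then showed that only multiples of the signature are bounded.

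The infinitude statement in Theorem A is the main theorem of Herrmann and Weisskopf [HW, Theorem 1.1], who also note that the bound $4k\ge12$ is optimal. They compute the Pontryagin numbers of separate families in dimensions 12 and 16. They reach higher dimensions by taking products with quaternionic projective spaces and using the polynomial structure of $\Omega$.

They also prove Theorem B for $k\le5$, case by case, using tables of Pontryagin numbers and Ochanine's multiplicativity theorem, and they ask whether it holds for all $k$. They point out the obstacle: $\Omega$ has no nonnegatively curved spin generator in dimension 4, so the method of [K] fails.

Hsiao and Kotschick [Hs, HK] proved Theorem B for all $k$, using projective bundles over complex projective spaces. This is the best result I know. As I recall their proof, it computes Thom–Milnor numbers to obtain polynomial generators of $\Omega$, one of which is the K3 surface. A further argument with characteristic numbers then handles the monomials containing K3 factors. Nothing below depends on their work.

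### What is new

The contribution is the proofs.

* Theorem A is proved with one family and one Pontryagin number, uniformly in $k$. No structure theory of cobordism is used.
* For Theorem B we allow *non-spin* bases. Lemma 2 shows in a few lines that a functional bounded on the spin members of our family vanishes on all its members. These span an ideal for trivial reasons, so the four-dimensional obstacle never arises. We need no table of Pontryagin numbers, no Thom–Milnor numbers, no spin generators and no induction.

The use of projectivized sums of line bundles, with their quotient metrics, comes from [HW]. Polynomial dependence on a twisting parameter is used in [K] and [HW]. A binomial formula for a top Pontryagin number, for non-spin bundles over $S^4$, appears in [K]. Lemma 3 is a version of Ochanine's theorem [O], treated by Hirzebruch's power series method [HBJ]. We prove it in full.

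## 2. The manifolds

Throughout, $B=\mathbb{CP}^{n_1}\times\dots\times\mathbb{CP}^{n_r}$ is a product of complex projective spaces, $x\in H^2(B;\mathbb Z)$, and $m\ge1$ is odd. Let $L\to B$ be the line bundle with $c_1(L)=-x$. Let
$$\pi\colon M=M_m(B,x)=\mathbb P(L\oplus\mathbb C^m)\longrightarrow B$$
be the bundle of complex lines in $L\oplus\mathbb C^m$, with its complex orientation. The manifold $M$ is closed and simply connected, because $B$ and the fibre $\mathbb{CP}^m$ are.

Let $\mathcal O(1)$ be the dual of the tautological line bundle on $M$, and put $y=c_1(\mathcal O(1))$. We omit $\pi^*$ from the notation. The Euler sequence for the vertical tangent bundle $T_\pi$ gives
$$T_\pi\oplus\mathbb C\cong\mathcal O(1)\otimes(L\oplus\mathbb C^m).$$
The right side is a sum of line bundles with first Chern classes $y-x,y,\dots,y$. Since $TM\cong TB\oplus T_\pi$,
$$c_1(M)=c_1(B)+(m+1)y-x,\qquad p(M)=p(B)\,(1+y^2)^m\bigl(1+(y-x)^2\bigr).\tag{1}$$
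The top Chern class of $T_\pi\oplus\mathbb C$ vanishes, so
$$y^m(y-x)=0.\tag{2}$$
As $y^m$ evaluates to $1$ on each fibre, (2) shows that integration along the fibre is given by
$$\pi_!(y^j)=0\quad(j<m),\qquad \pi_!(y^j)=x^{j-m}\quad(j\ge m).\tag{3}$$

**Lemma 1.** *$M_m(B,x)$ has a metric of nonnegative sectional curvature. It is spin if $x\equiv c_1(B)\pmod 2$.*

*Proof.* Write $B=S/T^r$, where $S=\prod S^{2n_i+1}$ is a product of round spheres with the product of the Hopf actions. The bundle $L$ is a tensor product of powers of the Hopf bundles, so it is associated with a character $\chi$ of $T^r$. Hence
$$M=(S\times\mathbb{CP}^m)/T^r,$$
where $T^r$ acts on $\mathbb{CP}^m$ by multiplying the first homogeneous coordinate by $\chi$.

Give $\mathbb{CP}^m$ the Fubini–Study metric. Then $S\times\mathbb{CP}^m$ is nonnegatively curved, and the action on it is free and isometric. By O'Neill's formula [ON], the quotient is nonnegatively curved.

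Finally, $w_2(M)$ is the reduction of $c_1(M)$ modulo 2. Since $m+1$ is even, the spin statement follows from (1). ∎

## 3. Proof of Theorem A

Take
$$B=(\mathbb{CP}^1)^3,\qquad m=2k-3,\qquad x=2c\,(h_1+h_2+h_3),$$
where the $h_i$ are the standard generators of $H^2(B;\mathbb Z)$. Then $M=M_m(B,x)$ has dimension $4k$. Both $x$ and $c_1(B)$ are even, so $M$ is spin and nonnegatively curved by Lemma 1.

Since $p(B)=1$, formula (1) gives
$$p_k(M)=\binom mk y^{2k}+\binom m{k-1}y^{2k-2}(y-x)^2 .$$
The second term vanishes by (2), because $2k-2\ge m$. Since $2k=m+3$, formula (3) gives
$$p_k[M]=\binom mk\langle x^3,[B]\rangle=48\binom{2k-3}{k}c^3 .$$
For $k\ge3$ the binomial coefficient is positive. Pontryagin numbers are cobordism invariants, so different values of $c\ge1$ give different cobordism classes. ∎

## 4. Proof of Theorem B

From now on $m=3$, and we write $M(B,x)=M_3(B,x)$. Let $I\subset\Omega$ be the linear span of the classes of **all** the manifolds $M(B,x)$, spin or not. Products $B'$ of complex projective spaces span $\Omega$, and
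$$M(B,x)\times B'=M(B\times B',x).$$
Hence $I$ is a graded ideal.

### Discarding the spin condition

**Lemma 2.** *If a linear map $f\colon\Omega_{4k}\to\mathbb Q$ is bounded on those $4k$-manifolds $M(B,x)$ that are spin, then $f$ vanishes on $I\cap\Omega_{4k}$.*

*Proof.* Fix $B$ of real dimension $4k-6$. By (1) and (3), $f(M(B,x))$ is a polynomial function of $x\in H^2(B;\mathbb Z)$. So for any $x$,
$$P(t)=f\Bigl(M\bigl(B,\;c_1(B)+t\,(x-c_1(B))\bigr)\Bigr)$$
is a polynomial in $t\in\mathbb Z$. For even $t$ the manifold is spin, by Lemma 1. Thus $P$ is bounded on the even integers, and therefore constant.

The equality $P(1)=P(0)$ shows that $f(M(B,x))$ does not depend on $x$. For $x=0$ the manifold is $B\times\mathbb{CP}^3$, whose class is zero because $\Omega_6=0$. Hence $f(M(B,x))=0$ for all $x$. ∎

### Identifying the ideal

We recall Hirzebruch's description of genera [HBJ, Chapter 1]. Let $\psi\colon\Omega\to R$ be a homomorphism of commutative $\mathbb Q$-algebras. Put
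$$g(u)=\sum_{n\ge0}\psi(\mathbb{CP}^{2n})\frac{u^{2n+1}}{2n+1}.$$
Let $F$ be the compositional inverse of $g$, and define the even power series
$$Q(z)=z/F(z)=1+az^2+\cdots.$$
Then
$$\psi(N)=\langle Q(TN),[N]\rangle$$
for every closed oriented manifold $N$. Here $Q(TN)=\prod Q(z_i)$ when, formally, $p(N)=\prod(1+z_i^2)$. This holds for any such $R$: both sides are ring homomorphisms, and they agree on $\mathbb{CP}^{2n}$ because $\operatorname{Res}\,F(z)^{-2n-1}dz=\operatorname{Res}\,u^{-2n-1}g'(u)\,du$.

**Lemma 3.** $I=\ker\varphi$.

*Proof.* For $\psi$ as above, define formal Laurent series over $R$ by
$$G=\frac1F=\frac Qz=z^{-1}+az+\cdots,\qquad H=G^3-\tfrac12G''-3aG .$$
We show that the following are equivalent:

1. $\psi(I)=0$;
2. $H=0$;
3. $\psi=\sigma\circ\varphi$ for some $\mathbb Q$-algebra homomorphism $\sigma\colon\mathbb Q[\delta,\varepsilon]\to R$.

This suffices. Taking for $\psi$ the quotient map $\Omega\to\Omega/I$ gives $\ker\varphi\subset I$, and taking $\psi=\varphi$ gives $I\subset\ker\varphi$.

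*Conditions 1 and 2 are equivalent.* For $M=M(B,x)$, formula (1) gives $Q(TM)=Q(TB)\,Q(y)^3\,Q(x-y)$. In indeterminates $w,z$, expand
$$Q(w)^3\,Q(z-w)=\sum_{j\ge0}A_j(z)\,w^j.$$
Taylor's formula gives
$$A_0=Q,\qquad A_1=-Q',\qquad A_2=\tfrac12Q''+3aQ,$$
and setting $w=z$ gives $\sum_jA_jz^j=Q^3$. Hence
$$\sum_{j\ge3}A_jz^{j-3}
=\frac{Q^3}{z^3}-\Bigl(\frac{Q}{z^3}-\frac{Q'}{z^2}+\frac{Q''}{2z}\Bigr)-\frac{3aQ}{z}=H,$$
since the bracket equals $\frac12(Q/z)''$. So $H$ is a power series, and it is odd because $G$ is. By (3),
$$\psi(M(B,x))=\langle Q(TB)\,H(x),[B]\rangle.\tag{4}$$
If $H=0$, this gives $\psi(I)=0$. If $H\neq0$, let $bz^n$ be its lowest nonzero term. With $h$ the hyperplane class, (4) gives $\psi(M(\mathbb{CP}^n,h))=b\ne0$.

*Conditions 2 and 3 are equivalent.* The $\mathbb{CP}^{2n}$ generate $\Omega$. So condition 3 says that
$$g'(u)^{-2}=1-2d\,u^2+e\,u^4$$
for some $d,e\in R$. Substituting $u=F(z)$ turns this into $(F')^2=1-2d\,F^2+e\,F^4$. After division by $F^4$ it reads
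$$(G')^2-G^4+2d\,G^2=e .$$
The coefficient of $z^{-2}$ on the left is $2d-6a$, which forces $d=3a$. Thus condition 3 holds exactly when $(G')^2-G^4+6aG^2$ is constant. Now
$$\bigl((G')^2-G^4+6aG^2\bigr)'=-4\,G'H,$$
and $G'=-z^{-2}+\cdots$ is an invertible Laurent series. So condition 3 holds exactly when $H=0$. ∎

### Conclusion

Suppose $f$ does not vanish on $\Omega_{4k}\cap\ker\varphi$. By Lemma 3 it does not vanish on $I\cap\Omega_{4k}$. By Lemma 2 it is unbounded on the spin manifolds $M(B,x)$ of dimension $4k$. These are closed, simply connected and nonnegatively curved by §2. This proves Theorem B. ∎

**Remark.** The result is sharp for this family, since $\varphi$ vanishes on every $M(B,x)$. Applying Lemma 2 to functionals that vanish on the spin members shows also that the spin members alone span $\ker\varphi$ as a vector space.

**A check.** The series $Q=1+z^2$ gives the top Pontryagin number, and for it $H=z^3$. Formula (4) then yields
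$$p_3[M(\mathbb{CP}^3,-ch)]=-c^3,\qquad p_5[M(\mathbb{CP}^7,-ch)]=-\tbinom82c^3=-28c^3.$$
These agree with the values listed in [HW] for the manifolds $X^{12}_c$ and $Z^{20}_c$.

## 5. The formulation with $q$-expansions

This section only translates between the two usual definitions of the elliptic genus. In [HW], the elliptic genus of a $4k$-manifold is the series
$$\Phi(M)=q^{-k/2}\,\hat A\Bigl(M;\ \bigotimes_{n\ge1\text{ odd}}\Lambda_{-q^n}T_{\mathbb C}M\otimes\bigotimes_{n\ge2\text{ even}}S_{q^n}T_{\mathbb C}M\Bigr).$$
The standard relation between the definitions ([Z]; see also [HBJ, Chapter 6]) is
$$\Phi(M)=\varepsilon(q)^{-k/2}\,\varphi(M)\big|_{\delta=\delta(q),\ \varepsilon=\varepsilon(q)},$$
for fixed power series $\delta(q)=-\tfrac18-3q-\cdots$ and $\varepsilon(q)=q+8q^2+\cdots$.

On $\Omega_{4k}$, the values of $\varphi$ are linear combinations of the monomials $\delta^{k-2j}\varepsilon^j$. The series $\delta(q)^{k-2j}\varepsilon(q)^j$ vanishes to order exactly $j$, so these series are linearly independent. Hence $\Phi$ and $\varphi$ have the same kernel on $\Omega_{4k}$.

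Since $\Omega_{4k}$ is finite-dimensional, a functional lies in the span of the coefficients of $\Phi$ if and only if it vanishes on this kernel. Theorem B therefore contains [HW, Theorem 1.3] and gives the affirmative answer to [HW, Question 1.2] in every dimension.
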